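\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of concentration for directed polymer]{A short proof of concentration for directed polymer with unbounded jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{directed polymer, random environment, first passage percolation, concentration, martingale differences.}
\subjclass[2020]{Primary 60K37; secondary 60K35, 60G42}

\begin{abstract}
We give a short proof of Nakajima's concentration theorems for the ground state energy and the free energy of the directed polymer with unbounded jumps. The proof uses no estimate on the jumps of optimal paths and no truncation. Adapting a coupling of Fukushima and Junk, we replace one time section of the environment by two independent ones. The extra step lets a path halve a long jump, and the saving pays for the resampling. This gives concentration on the scale $\sqrt n$ instead of $n^{1/2+\delta}$.
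\end{abstract}

\maketitle

\section{Introduction}
This note concerns the directed polymer with unbounded jumps of Comets, Fukushima, Nakajima and Yoshida \cite{CFNY}, and the first passage percolation (FPP) that describes its ground state. A lower tail estimate for the passage time appears in \cite{CFNY}. Nakajima \cite{N18} proved two-sided concentration for the passage time and for the free energy, and deduced rates of convergence. The difficult case is that of a jump cost $|x|^\alpha$ with $\alpha>1$, where moving one point of a path is expensive if an adjacent jump is long. The proof in \cite{N18} fills in the large vacant boxes of the environment, shows by a multiscale argument with cones that nearly optimal paths have only jumps of size $n^{o(1)}$, and then compares the filled environment with the original one.

We show that all three steps can be omitted. A martingale difference involves the future of the environment only through its law, and this law does not change when an extra independent time section is inserted. With one more step at its disposal, a path can cut in half the longer of the two jumps next to the resampled section. If that jump has length $a$, the saving is of order $a^\alpha$, while moving to nearby points of the new environment costs only order $a^{\alpha-1}$. So long jumps do no harm.

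The idea of bounding martingale differences by inserting independent environment is due to Fukushima and Junk \cite[Section 4]{FJ22}. They insert a slab of polylogarithmic width to reconnect open paths in oriented percolation, and then apply Burkholder's inequality. What we add is that, in the present model, a single extra section makes the cost of the repair independent of the jump sizes (Lemma~\ref{key}).

\subsection{Setting of models}
Fix $d\in\N$ and $\alpha,c_2>0$, and write $|\cdot|$ for the $\ell^1$-norm. (The proofs apply unchanged to the Euclidean norm.) An \emph{$n$-path} is a sequence $\gamma=(\gamma(1),\dots,\gamma(n))$ in $\R^d$. We set $\gamma(0)=0$ and
\[
T(\gamma)=\sum_{k=1}^n|\gamma(k)-\gamma(k-1)|^\alpha .
\]
Under $Q$, let $\eta(k,x)$, $(k,x)\in\N\times\Z^d$, be independent Bernoulli variables with $Q(\eta(k,x)=1)=p<1$. We write $Q[\cdot]$ for the expectation and $\|\cdot\|_r$ for the norm of $L^r(Q)$. For $\beta\in[-\infty,\infty)$ the partition function is
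\[
Z_n^{\eta,\beta}=\sum_{\gamma\in(\Z^d)^n}c_1^n e^{-c_2T(\gamma)}\prod_{k=1}^n e^{\beta\eta(k,\gamma(k))},
\qquad c_1^{-1}=\sum_{x\in\Z^d}e^{-c_2|x|^\alpha},
\]
with the convention $-\infty\cdot0=0$.

For the FPP with $0<p<1$, put $s_p=(\log\frac1p)^{1/d}$ and $\omega_p=\{(k,s_px):\eta(k,x)=0\}$. For $p=1$, let $\omega_1$ consist of independent Poisson processes of unit intensity on the sections $\{k\}\times\R^d$. The passage time is
\[
T_n(\omega_p)=\min\{T(\gamma):\gamma\text{ is an $n$-path with }(k,\gamma(k))\in\omega_p\text{ for }1\le k\le n\}.
\]
The time constant $\mu_p=\lim_n\frac1nQ[T_n(\omega_p)]$ and the free energy $\varphi(p,\beta)=\lim_n\frac1nQ[\log Z_n^{\eta,\beta}]$ exist by subadditivity.

\subsection{Main results}
Let $\kappa=\frac12+\frac\alpha d$. We begin with the FPP.

\begin{thm}\label{FPP}
There are $C,c>0$, depending only on $d$ and $\alpha$, such that for all $p\in(0,1]$, $n\in\N$ and $t>0$,
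\[
Q\bigl(|T_n(\omega_p)-Q[T_n(\omega_p)]|>t\sqrt n\bigr)\le C\exp\{-ct^{1/\kappa}\}.
\]
\end{thm}

\begin{thm}\label{FPPrate}
There is $C>0$, depending only on $d$ and $\alpha$, such that for all $p\in(0,1]$ and $n\in\N$,
\[
|Q[T_n(\omega_p)]-n\mu_p|\le C\sqrt n\,\log^\kappa(en).
\]
\end{thm}

For the polymer, fix $q\in(0,1)$ and $\beta_0\in\R$. The constants in the next two theorems depend only on $d,\alpha,c_2,q$ and $\beta_0$.

\begin{thm}\label{FE}
There are $C,c>0$ such that for all $p\in[0,q]$, $\beta\in[-\infty,\beta_0]$, $n\in\N$ and $t>0$,
\[
Q\bigl(|\log Z_n^{\eta,\beta}-Q[\log Z_n^{\eta,\beta}]|>t\sqrt n\bigr)\le C\exp\{-ct^{1/\kappa}\}.
\]
\end{thm}

\begin{thm}\label{FErate}
There is $C>0$ such that for all $p\in[0,q]$, $\beta\in[-\infty,\beta_0]$ and $n\in\N$,
\[
|Q[\log Z_n^{\eta,\beta}]-n\varphi(p,\beta)|\le C\sqrt n\,\log^\kappa(en).
\]
\end{thm}

\begin{remark}
These statements imply the four theorems of \cite{N18}, with the same uniformity in $p$ and $\beta$. In particular, taking $t=n^\delta$ in Theorems~\ref{FPP} and~\ref{FE} bounds the probability of a deviation larger than $n^{1/2+\delta}$ by $C\exp\{-cn^\lambda\}$, where $\lambda=\min\{\delta/\kappa,1/2\}$.
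\end{remark}

\begin{remark}
The bound of \cite{N18} on the maximal jump is of independent interest, and it is neither used nor reproved here. For $p=1$ and $\alpha\ne1$, the maximal jump of the optimal path does tend to infinity with $n$; see \cite{F21}.
\end{remark}

\subsection{Organization of the paper}
Theorem~\ref{FPP}, the main result, is proved in Sections~\ref{sec:mart}--\ref{sec:FPP}. Section~\ref{sec:FE} applies the same modification of paths to prove Theorem~\ref{FE}. Theorems~\ref{FPPrate} and~\ref{FErate} are derived together in Section~\ref{sec:fluc}. The constant $C$ may change from line to line, with the dependence allowed in the theorem being proved.

\section{Proof of the concentration around the mean}

\subsection{Replacing one section by two}\label{sec:mart}
We use the following general inequality \cite[Theorem 2.1]{Rio09}: if $r\ge2$ and $\Delta_1,\dots,\Delta_n$ are martingale differences in $L^r$, then
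\begin{equation}\label{rio}
\Bigl\|\sum_{m=1}^n\Delta_m\Bigr\|_r^2\le(r-1)\sum_{m=1}^n\|\Delta_m\|_r^2 .
\end{equation}
Let $S',S'',S_1,S_2,\dots$ be i.i.d.\ random elements, and set
\[
\omega=(S_1,S_2,\dots),\qquad
\omega^{(m)}=(S_1,\dots,S_{m-1},S',S'',S_{m+1},\dots).
\]

\begin{lem}\label{mart}
Let $r\ge2$, and let $F$ be a function of the first $n$ terms of a sequence, with $F(\omega)\in L^r$. If $\|(F(\omega^{(m)})-F(\omega))_+\|_r\le A$ for $1\le m\le n$, then
\[
\|F(\omega)-Q[F(\omega)]\|_r\le 2A\sqrt{rn}.
\]
\end{lem}

\begin{proof}
Write $M_m=Q[F(\omega)\mid S_1,\dots,S_m]=h_m(S_1,\dots,S_m)$. The sequences $(S_{m+1},S_{m+2},\dots)$ and $(S'',S_{m+1},\dots)$ have the same law, and each is independent of $(S_1,\dots,S_m,S')$. Hence
\begin{align*}
Y&:=Q[F(\omega^{(m)})-F(\omega)\mid S_1,\dots,S_m,S']\\
&\phantom{:}=h_m(S_1,\dots,S_{m-1},S')-h_m(S_1,\dots,S_{m-1},S_m).
\end{align*}
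The first line and Jensen's inequality give $\|Y_+\|_r\le A$. The second line shows that $Y$ has a symmetric law, so $\|Y\|_r\le2A$. It also shows that $Q[Y\mid S_1,\dots,S_m]=M_{m-1}-M_m$. Thus $\|M_m-M_{m-1}\|_r\le2A$, and \eqref{rio} applies.
\end{proof}

\subsection{Key lemma (Three steps in place of two)}
The point of the next lemma is that its error term does not involve $|x-y|$ or $|y-z|$.

\begin{lem}\label{key}
There is $K=K(d,\alpha)$ with the following property. Let $L=\R^d$, or $L=s\Z^d$ with $s>0$. For any $x,y,z\in L$ there are $u,v\in L$, one of which equals $y$, such that for all $u',v'\in L$,
\begin{equation}\label{three}
|x-u'|^\alpha+|u'-v'|^\alpha+|v'-z|^\alpha\le|x-y|^\alpha+|y-z|^\alpha+K\rho^\alpha,
\end{equation}
where $\rho=|u-u'|+|v-v'|$.
\end{lem}

\begin{proof}
Each jump of $(x,u',v',z)$ exceeds the corresponding jump of $(x,u,v,z)$ by at most $\rho$. For $\alpha\le1$ we can therefore take $u=v=y$ and $K=3$, by the subadditivity of $t\mapsto t^\alpha$.

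Let $\alpha>1$. By symmetry we may assume that $a:=|x-y|\ge|y-z|$. Take $v=y$, and let $u\in L$ minimize $|x-u|^\alpha+|u-y|^\alpha$; for $L=\R^d$ we choose the midpoint. The minimum $J$ is at most $a^\alpha$, since $y$ is a candidate. In particular all jumps of $(x,u,v,z)$ are at most $a$. By the mean value theorem, the left side of \eqref{three} is at most
\[
J+|y-z|^\alpha+3\alpha\rho(a+\rho)^{\alpha-1}.
\]
This settles the case $\rho=0$. If $\rho>0$, then $L$ has a point within distance $d\rho$ of $(x+y)/2$, because $\rho\ge s$ when $L=s\Z^d$. Hence $J\le2(a/2+d\rho)^\alpha$, and
\[
J+3\alpha\rho(a+\rho)^{\alpha-1}-a^\alpha\le\rho^\alpha g(a/\rho),
\]
where $g(t)=2(t/2+d)^\alpha+3\alpha(t+1)^{\alpha-1}-t^\alpha$. The function $g$ is continuous on $[0,\infty)$, and $g(t)/t^\alpha\to2^{1-\alpha}-1<0$ as $t\to\infty$. So $K=\sup g$ is finite.
\end{proof}

\subsection{Concentration for FPP}\label{sec:FPP}
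\begin{proof}[Proof of Theorem~\ref{FPP}]
Let $L=s_p\Z^d$ if $p<1$, and $L=\R^d$ if $p=1$. We identify $\omega_p$ with the sequence $\omega$ of its sections $S_k=\{x:(k,x)\in\omega_p\}\subset L$. These are i.i.d., and almost surely nonempty and locally finite. All ties are broken lexicographically.

For $x\in L$, the cube $x+[0,t/d]^d$ has volume $(t/d)^d$. If $p<1$, it contains at least $(t/d)^ds_p^{-d}$ points of $L$, each missing from $S_1$ with probability $p=\exp\{-s_p^d\}$. In both cases $Q(\dist(x,S_1)>t)\le\exp\{-(t/d)^d\}$, and therefore
\begin{equation}\label{dist}
\|\dist(x,S_1)^\alpha\|_r\le d^\alpha\,\Gamma(1+r\alpha/d)^{1/r}\le Cr^{\alpha/d}\qquad(x\in L,\ r\ge1).
\end{equation}
The greedy path, which always jumps to the nearest point of the next section, then shows that $\|T_n(\omega)\|_r\le Cnr^{\alpha/d}<\infty$.

Fix $1\le m\le n$. Given an $n$-path $\gamma$ in $L$, apply Lemma~\ref{key} to $x=\gamma(m-1)$, $y=\gamma(m)$ and $z=\gamma(m+1)$, taking $z=y$ if $m=n$. Let $u'$ be the point of $S'$ nearest to $u$, and $v'$ the point of $S''$ nearest to $v$. Put $\rho(\gamma)=|u-u'|+|v-v'|$ and define the $(n+1)$-path
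\[
\gamma'=(\gamma(1),\dots,\gamma(m-1),u',v',\gamma(m+1),\dots,\gamma(n)).
\]
By \eqref{three} and \eqref{dist}, every fixed $\gamma$ satisfies
\begin{equation}\label{repair}
T(\gamma')\le T(\gamma)+K\rho(\gamma)^\alpha,\qquad\|\rho(\gamma)^\alpha\|_r\le Cr^{\alpha/d}.
\end{equation}

Now let $\gamma$ be the minimizing path for $T_n(\omega)$. It is independent of $(S',S'')$, so \eqref{repair} still holds. The path $\gamma'$ is admissible in $\omega^{(m)}$, and dropping its last step does not increase its cost. Thus
\[
T_n(\omega^{(m)})\le T(\gamma')\le T_n(\omega)+K\rho(\gamma)^\alpha .
\]
Lemma~\ref{mart} gives a constant $C_0=C_0(d,\alpha)$ such that
\begin{equation}\label{moment}
\|T_n(\omega)-Q[T_n(\omega)]\|_r\le C_0r^\kappa\sqrt n\qquad(r\ge2).
\end{equation}
Given $t>0$, put $r=(t/(eC_0))^{1/\kappa}$. The probability in Theorem~\ref{FPP} is at most $e^{2-r}$: this follows from \eqref{moment} and Markov's inequality if $r\ge2$, and is trivial otherwise.
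\end{proof}

\subsection{Concentration of the free energy}\label{sec:FE}
We now apply the map $\gamma\mapsto\gamma'$ to all paths at once. The map is not injective, and we count preimages with an exponential weight, as is done for a related deformation in \cite[Section 2]{CFNY}.

\begin{proof}[Proof of Theorem~\ref{FE}]
Take $L=\Z^d$ and $S_k=\{x:\eta(k,x)=0\}$. Since $Q(\dist(x,S_1)>t)\le q^{(t/d)^d}$, the bounds \eqref{repair} hold with $C$ depending also on $q$. Write $\beta_+=\max\{\beta,0\}$, and for $\gamma\in(\Z^d)^n$ set
\[
W(\gamma;\omega)=c_1^ne^{-c_2T(\gamma)}\prod_{k=1}^ne^{\beta\eta(k,\gamma(k))-\beta_+}.
\]
Let $\langle\cdot\rangle_n$ be the average over $n$-paths with weights proportional to $W(\gamma;\omega)$, and let
\[
F_n(\omega)=-\log\sum_{\gamma\in(\Z^d)^n}W(\gamma;\omega)=n\beta_+-\log Z_n^{\eta,\beta}.
\]
The $k$th factor of the product in $W$ is at most $1$, and it equals $e^{-\beta_+}$ when $\gamma(k)\in S_k$. Hence $0\le F_n\le F_{n+1}$, and the greedy path gives $\|F_n\|_r\le Cnr^{\alpha/d}$. For the same reason, \eqref{repair} implies
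\[
W(\gamma';\omega^{(m)})\ge c_1e^{-2\beta_+}e^{-c_2K\rho(\gamma)^\alpha}\,W(\gamma;\omega).
\]

Fix an $(n+1)$-path $\pi$. The paths $\gamma$ with $\gamma'=\pi$ differ only in the point $y=\gamma(m)$. Since $y\in\{u,v\}$, each of them has $\rho(\gamma)\ge\min\{|y-\pi(m)|,|y-\pi(m+1)|\}$. Therefore
\[
\sum_{\gamma:\,\gamma'=\pi}e^{-c_2\rho(\gamma)^\alpha}\le\frac2{c_1}.
\]
The last two displays yield
\begin{align*}
e^{-F_n(\omega^{(m)})}\ge e^{-F_{n+1}(\omega^{(m)})}
&\ge\frac{c_1}2\sum_\gamma e^{-c_2\rho(\gamma)^\alpha}W(\gamma';\omega^{(m)})\\
&\ge\frac{c_1^2}2e^{-2\beta_+}e^{-F_n(\omega)}\bigl\langle e^{-c_2(K+1)\rho^\alpha}\bigr\rangle_n .
\end{align*}
By Jensen's inequality, $F_n(\omega^{(m)})-F_n(\omega)\le C+C\langle\rho^\alpha\rangle_n$. The weights of $\langle\cdot\rangle_n$ are independent of $(S',S'')$, so \eqref{repair} gives
\[
Q[\langle\rho^\alpha\rangle_n^r]\le Q[\langle\rho^{\alpha r}\rangle_n]\le(Cr^{\alpha/d})^r.
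\]
By Lemma~\ref{mart}, the bound \eqref{moment} holds for $F_n$, with a constant depending only on $d,\alpha,c_2,q,\beta_0$. Markov's inequality finishes the proof as before.
\end{proof}

\section{Non-random fluctuation}\label{sec:fluc}
As in \cite{Z10} and \cite{N18}, we use concentration to compare the means at times $n$ and $2n$. We cut the path at a point that it visits, so no jump estimate is needed here either.

\begin{proof}[Proof of Theorems~\ref{FPPrate} and~\ref{FErate}]
For the polymer we keep the notation of Section~\ref{sec:FE}. For the FPP, let $F_n=T_n$, and let $\langle\cdot\rangle_n$ denote evaluation at the minimizing $n$-path. Put $a_n=Q[F_n]$ and $X=\gamma(n)$. For $x\in L$, let $F^x=F_n(S_{n+1}-x,\dots,S_{2n}-x)$. This variable has the law of $F_n$ and is independent of $S_1,\dots,S_n$. We have
\begin{equation}\label{cut}
\langle F^X\rangle_{2n}\le F_{2n}-F_n\le\langle F^X\rangle_n,
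\qquad Q[\langle T(\gamma)\rangle_{2n}]\le Cn.
\end{equation}
For the FPP, these follow by cutting and concatenating paths, and from $a_{2n}\le Cn$. For the polymer, they follow from $a_{2n}\le Cn$ and Jensen's inequality applied to
\[
\langle e^{F^X}\rangle_{2n}=e^{F_{2n}-F_n},\quad
\langle e^{-F^X}\rangle_n=e^{F_n-F_{2n}},\quad
\langle e^{c_2T(\gamma)/2}\rangle_{2n}\le C^{2n}e^{F_{2n}}.
\]
Write $E=Q[\langle\cdot\rangle_{2n}]$. Taking expectations in \eqref{cut}, and using $|X|^\alpha\le n^\alpha T(\gamma)$, we obtain
\begin{equation}\label{gap}
0\le2a_n-a_{2n}\le E|F^X-a_n|,\qquad E[(1+|X|)^\alpha]\le Cn^{\alpha+1}.
\end{equation}

Let $\Lambda=S_n$ for the FPP and $\Lambda=\Z^d$ for the polymer, so that $X\in\Lambda$. With $w(x)=(1+|x|)^{-d-1}$ we have $Q[\sum_{x\in\Lambda}w(x)]\le C$. This is clear for the polymer and for $\omega_1$. For $\omega_p$ with $p<1$, the expectation is at most $C(1-p)(1+s_p^{-d})$, and $1-p\le s_p^d$. By independence and \eqref{moment}, for $r\ge2$,
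\[
E\bigl[w(X)|F^X-a_n|^r\bigr]\le Q\Bigl[\sum_{x\in\Lambda}w(x)|F^x-a_n|^r\Bigr]\le(Cr^\kappa\sqrt n)^r .
\]
H\"older's inequality now gives
\[
E|F^X-a_n|\le Cr^\kappa\sqrt n\;E\bigl[(1+|X|)^{\frac{d+1}{r-1}}\bigr]^{1-\frac1r}.
\]
Choose $r=2+\frac{d+1}\alpha\log(en)$. By Jensen's inequality and \eqref{gap}, the last expectation is at most $(Cn^{\alpha+1})^{1/\log(en)}$, which is bounded in $n$. Hence
\[
0\le\frac{a_n}n-\frac{a_{2n}}{2n}\le\frac{C\log^\kappa(en)}{\sqrt n}.
\]
Summing this over $n,2n,4n,\dots$ gives $0\le a_n-n\lim_k(a_k/k)\le C\sqrt n\log^\kappa(en)$, which proves both theorems.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CFNY}
F.~Comets, R.~Fukushima, S.~Nakajima and N.~Yoshida,
\emph{Limiting results for the free energy of directed polymers in random environment with unbounded jumps},
J. Stat. Phys. \textbf{161} (2015), 577--597.

\bibitem{F21}
R.~Fukushima,
\emph{Note on the maximal jump size in a continuum model of directed first passage percolation},
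Adv. Stud. Pure Math. \textbf{87} (2021), 213--226.

\bibitem{FJ22}
R.~Fukushima and S.~Junk,
\emph{Number of paths in oriented percolation as zero temperature limit of directed polymer},
Probab. Theory Related Fields \textbf{183} (2022), 1119--1151; arXiv:2103.13687.

\bibitem{N18}
S.~Nakajima,
\emph{Concentration results for directed polymer with unbounded jumps},
ALEA Lat. Am. J. Probab. Math. Stat. \textbf{15} (2018), 1--20; arXiv:1603.05032.

\bibitem{Rio09}
E.~Rio,
\emph{Moment inequalities for sums of dependent random variables under projective conditions},
J. Theoret. Probab. \textbf{22} (2009), 146--163.

\bibitem{Z10}
Y.~Zhang,
\emph{On the concentration and the convergence rate with a moment condition in first passage percolation},
Stochastic Process. Appl. \textbf{120} (2010), 1317--1341.

\end{thebibliography}
\end{document}
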